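\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\Rho}{\mathsf P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{THE GEOMETRICAL LAGRANGIANS OF SYMPLECTIC NONLINEAR REALIZATIONS: EXACT FORM AND CLASSIFICATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the geometrical Lagrangians of the nonlinear realizations of $Sp(8)$, and more generally of $Sp(2n)$, on tensorial space. We obtain the Cartan forms of the semisimple basis in closed form and solve the inverse Higgs constraint parametrically, without the separability assumption used before. In the standard variables, the wedge product of the translational forms is an Eddington-like determinant. In the semisimple variables, its square is an algebraic function with Galois group $S_{12}$, so it cannot be written by radicals. We then classify all $Sp(8)$-invariant actions of the dilaton, axion and vector fields, to any order in derivatives. Besides the strictly invariant Lagrangians there is exactly one Wess--Zumino term. Finally, for every $n$, we find all invariant dilaton actions with second-order field equations. The strictly invariant ones are labelled by divisors of $n$ and $n+1$. For $Sp(8)$ there are exactly six, of degrees $0,3,4,6,7,10$ in the curvature.
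\end{abstract}

\section{Introduction}

When a symmetry is spontaneously broken, the dynamics of the Goldstone fields is governed by the geometry of a coset space \cite{CCWZ}. For spacetime symmetries, some of these fields can be eliminated by inverse Higgs constraints \cite{IO}. General Relativity itself was obtained in this way from the affine and conformal groups \cite{BO}. Any such construction raises two questions: whether the constraints can be solved, and which Lagrangians the symmetry allows.

For the conformal group the answers are known. The standard realization gives a dilaton, and the realization in the anti-de Sitter basis gives a brane with a Born--Infeld action. The two are related by an explicit transformation \cite{BIK,CST}, although the choice of parametrization can matter for other groups \cite{KRS}. The dilaton actions with second-order equations, analogous to the Lovelock terms of gravity \cite{Lovelock}, are the conformal galileons \cite{NRT}. In geometry they are the $\sigma_k$-curvature functionals \cite{Via,BGG}. In four dimensions one of them is a Wess--Zumino term \cite{GHJT}.

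Much less is known for $Sp(8)$, which contains both $SU(2,2)$ and $GL(4,\mathbb R)$. It acts on a ten-dimensional tensorial space, where it is the symmetry of free massless fields of all spins \cite{Vas}. Its spontaneous breaking has been suggested as a way to introduce interactions \cite{ST}. Ivanov and Lukierski \cite{IL} constructed the coset $Sp(8)/SL(4,\mathbb R)$ and its supersymmetric extension, and solved the constraint in the standard basis. On the geometrical side, \v Cap and Mettler \cite{CM} described invariant Monge--Amp\`ere equations for a class of structures that includes this one. Alekseevsky, Manno and Moreno \cite{AMM} studied such equations through invariant forms on homogeneous contact manifolds.

Capozziello, Cirilo-Lombardo and De Laurentis \cite{CCD} proposed $Sp(8)$ as a setting for the affine structure of gravity. They used a semisimple basis, analogous to the anti-de Sitter one, with a dilaton, an axion and a vector as Goldstone fields. Their geometrical Lagrangian $L_G$ is the wedge product of the translational Cartan forms. To eliminate the redundant fields, they assumed that the constraint separates into a dilaton part and an axion part, and they obtained a product of three square roots. The general case remained unsolved, and the other admissible Lagrangians were indicated only by examples.

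In this paper we settle both points.
\begin{itemize}
\item We compute $L_G$ exactly, with no separability assumption (Result 1). We also prove that, in the variables of \cite{CCD}, the general case has no solution by radicals (Result 2).
\item We classify all the invariant actions of these fields, including those whose Lagrangian changes by a total derivative (Result 3).
\item We prove a Lovelock-type theorem for the dilaton of $Sp(2n)$, for every $n\ge2$ (Result 4).
\end{itemize}
The methods that we borrow are credited where they are used.

Sections 2 and 3 describe the bundle structure and the algebra. The coset coordinates are introduced in Section 4, the Cartan forms in Section 5 and the inverse Higgs constraint in Section 6. Section 7 concerns the metric of the $G$-manifold, and Section 8 the Lagrangian $L_G$. The two classifications occupy Sections 9 and 10, and Section 11 contains the conclusions.

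\section{The Bundle Structure of Tensorial Space}

Let $G=Sp(2n,\mathbb R)$ with $n\geq2$. Let $W$ be the space of real symmetric $n\times n$ matrices, of dimension $N=n(n+1)/2$. The case of \cite{CCD} is $n=4$, $N=10$. The group contains the matrices
\begin{equation}
t(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad
s(\kappa)=\begin{pmatrix}1&0\\\kappa&1\end{pmatrix},\qquad
\ell(M)=\begin{pmatrix}M&0\\0&M^{-T}\end{pmatrix},
\end{equation}
where $X$ and $\kappa$ are symmetric and $\det M>0$. The $t(X)$ are the translations of the tensorial space $W$. The $s(\kappa)$ form the group $K$ of generalized conformal boosts.

Let $H$ be a connected semisimple subgroup of $SL(n,\mathbb R)$. We have the fibrations
\begin{equation}
G/H\longrightarrow G/(H\ltimes K)\longrightarrow G/(GL(n)\ltimes K),
\qquad (X,MH,\kappa)\mapsto(X,MH)\mapsto X .
\end{equation}
The Goldstone fields are sections $M(X)H$ of the second fibration, and $\phi=\ln\det M$ is the dilaton. For $n=4$ there are three natural choices of $H$:
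\begin{center}
\begin{tabular}{ll}
$H=SL(4,\mathbb R)$: & dilaton;\\
$H=Sp(4,\mathbb R)$: & dilaton, axion and one vector, as in \cite{CCD};\\
$H=SL(2,\mathbb C)$: & dilaton, axion and two vectors.
\end{tabular}
\end{center}

We work in the chart $X\in W$, and invariance means invariance under the Lie algebra $\fg$ of $G$. In the classifications, all expressions are smooth functions of finitely many derivatives, defined for all values of those derivatives.

\section{The Symplectic Lie Algebra}

The elements of $\fg$ are
\begin{equation}
[a,b,k]=\begin{pmatrix}a&b\\k&-a^T\end{pmatrix},\qquad b=b^T,\quad k=k^T .
\end{equation}
In the notation of \cite{IL,CCD}, $b$ contains the generators $P,Z,\overline Z$, while $k$ contains their conformal partners and $a$ contains $\mathfrak{gl}(4)$. Since $\fg$ is simple, its central extensions are trivial and need not be considered.

The semisimple basis requires $n$ to be even. Fix an invertible antisymmetric matrix $C$, which absorbs the scale $1/m$ of \cite{CCD}, and take $H=\{h:\ hCh^T=C\}$. To treat both real forms together, let $\iota=1$ or $\iota=i$, and put $\epsilon=\iota^2$. The boosts $[0,0,k]$ are replaced by
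\begin{equation}\label{hatK}
\widehat K(k)=[0,\epsilon\,CkC,k].
\end{equation}

The group acts on arbitrary square matrices by fractional linear transformations. Infinitesimally,
\begin{equation}\label{mob}
\delta Z=b+aZ+Za^T-ZkZ .
\end{equation}
At $Z_0=\iota C$, the symmetric part of $\delta Z$ is $b-\epsilon CkC$ and the antisymmetric part is $\iota(aC+Ca^T)$. Hence $\fh$ and the generators (\ref{hatK}) span the algebra of the stabilizer $\widehat H$ of $Z_0$. This algebra is $\mathfrak{sp}(n)\oplus\mathfrak{sp}(n)$ for $\epsilon=1$, as in \cite{Vas}, and $\mathfrak{sp}(n,\mathbb C)$ for $\epsilon=-1$.

One convention differs from \cite{CCD}. Two copies of $\mathfrak{sp}(4)$ occur there, generated by $(L,X)$ and by $(L,G)$. They are conjugate under an axial rotation, so they define the same coset space. Only the first preserves the span of the hatted generators. We take that copy as the stability algebra, since covariance of the translational Cartan forms requires it.

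\section{The Non-Linear Realization: coset coordinates in the two bases}

We parametrize the coset as
\begin{equation}\label{coset}
g=t(X)\,s(\kappa)\,\ell(M).
\end{equation}
The semisimple parametrization is instead $g=t(\widehat X)\ell(M')\hat h$ with $\hat h\in\widehat H$. The two can be compared without any exponential series, by applying $g$ to $Z_0$. The second one gives
\begin{equation}
Z\equiv g\cdot Z_0=\widehat X+\iota\widehat Y,\qquad \widehat Y=M'CM'^T .
\end{equation}
For $n=4$, the matrix $\widehat X$ contains the coordinates $(x,z,\bar z)$ of \cite{CCD}. The six entries of $\widehat Y$ parametrize the dilaton, the axion and the vector.

Define
\begin{equation}
Y=MCM^T,\qquad \lambda=Y\kappa,\qquad\text{so that}\qquad \lambda^T=-\kappa Y,\quad Y\lambda^T=-\lambda Y .
\end{equation}
The first parametrization gives
\begin{equation}\label{Z}
Z=X+(\kappa+\iota^{-1}Y^{-1})^{-1}=X+\iota(1+\iota\lambda)^{-1}Y .
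\end{equation}
Separating the symmetric and antisymmetric parts, we find
\begin{equation}\label{map}
\widehat Y=(1-\epsilon\lambda^2)^{-1}Y,\qquad \widehat X=X-\epsilon\lambda\widehat Y .
\end{equation}
These relations are invertible wherever $\det(1-\epsilon\lambda^2)\neq0$. Thus $(\widehat X,\widehat Y,\lambda)$, with $\lambda\widehat Y$ symmetric, are coordinates on $G/H$. Equation (\ref{map}) is the matrix version of the transformation of Bellucci, Ivanov and Krivonos \cite{BIK}.

We shall also use
\begin{equation}
R=(1+\iota\lambda)(1-\iota\lambda)^{-1},\qquad \widehat M=(1-\iota\lambda)^{-1}M .
\end{equation}
From $Y\lambda^T=-\lambda Y$ it follows that
\begin{equation}\label{symp}
R\widehat YR^T=\widehat Y,\qquad \widehat MC\widehat M^T=\widehat Y .
\end{equation}
The redundant Goldstone fields are therefore collected in a single symplectic matrix $R$.

\section{The Cartan Forms}

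Multiplying the matrices in (\ref{coset}), we obtain $\omega=g^{-1}dg=[\omega_0,\omega_P,\omega_K]$ with
\begin{equation}\label{forms}
\omega_P=M^{-1}dX\,M^{-T},\quad
\omega_0=M^{-1}(dM+dX\,\kappa M),\quad
\omega_K=M^T(d\kappa-\kappa\,dX\,\kappa)M .
\end{equation}
The dilatation form is
\begin{equation}\label{omD}
\omega_D=\tr\omega_0=d\phi+\tr(\kappa\,dX).
\end{equation}
The Maurer--Cartan equations read
\begin{align}
d\omega_P&=-\omega_0\wedge\omega_P+\omega_P\wedge\omega_0^T,&
d\omega_K&=\omega_0^T\wedge\omega_K-\omega_K\wedge\omega_0,\label{MC1}\\
d\omega_0&=-\omega_0\wedge\omega_0-\omega_P\wedge\omega_K,&
d\omega_D&=-\tr(\omega_P\wedge\omega_K).\label{MC2}
\end{align}
These formulas hold for every $n$ and every $H$.

In the basis (\ref{hatK}), the coefficient of the translations becomes $\widehat\omega_P=\omega_P-\epsilon C\omega_KC$. The coefficients $\omega_0$ and $\omega_K$ are unchanged. It is convenient to combine $\widehat\omega_P$ with the coset part of $\omega_0$ into
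\begin{equation}
\Theta=\widehat\omega_P+\iota(\omega_0C+C\omega_0^T).
\end{equation}
By (\ref{forms}),
\begin{equation}\label{MTM}
M\Theta M^T=dX-\epsilon Y(d\kappa-\kappa\,dX\,\kappa)Y+\iota(dY+dX\,\kappa Y+Y\kappa\,dX).
\end{equation}
On the other hand, differentiation of (\ref{Z}) gives
\[
(1+\iota Y\kappa)\,dZ\,(1+\iota\kappa Y)=(1+\iota Y\kappa)\,dX\,(1+\iota\kappa Y)+\iota\,dY-\epsilon Y d\kappa\,Y ,
\]
which is the same expression. Therefore
\begin{equation}\label{Theta}
\Theta=\widehat M^{-1}R\,dZ\,\widehat M^{-T}.
\end{equation}
We now take the symmetric part of (\ref{Theta}), and its trace against $C^{-1}$. This yields
\begin{equation}\label{hatforms}
\widehat\omega_P=\widehat M^{-1}\sym(R\,dZ)\,\widehat M^{-T},\qquad
\omega_D=\frac1{2\iota}\tr\big(R\,dZ\,\widehat Y^{-1}\big).
\end{equation}

\section{The inverse Higgs constraint}

We impose $\omega_D=0$. Define the symmetric matrix $\partial\phi$ by $d\phi=\tr(\partial\phi\,dX)$. As in \cite{IL}, Eq.~(\ref{omD}) gives
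\begin{equation}\label{IH}
\kappa=-\partial\phi ,
\end{equation}
with $M(X)$ arbitrary. Then $\omega_K=-M^T\Rho(dX)M$, where
\begin{equation}\label{rho}
\Rho(v)=\partial_v\partial\phi+\partial\phi\;v\;\partial\phi,\qquad
\Rho(v,w)\equiv\tr(\Rho(v)w)=\partial_v\partial_w\phi+\tr(\partial\phi\,v\,\partial\phi\,w)
\end{equation}
for $v,w\in W$. By (\ref{MC1}) and (\ref{MC2}), $\omega_0$ is a torsion-free connection with curvature $-\omega_P\wedge\omega_K$. The symmetric form $\Rho$ determines this curvature and plays the role of the Schouten tensor.

Inserting $\lambda=-Y\partial\phi$ in (\ref{map}) solves the constraint of the semisimple basis in parametric form. This gives every solution on which the $X$ are independent coordinates, in particular every solution close to a constant one.

One may ask instead for $R$ as a function of the slope $p=\partial\widehat Y/\partial\widehat X$, which is the problem posed in \cite{CCD}. The slope is a linear map from $W$ to the antisymmetric matrices. By $GL(n)$ covariance we may set $\widehat Y=C$ at the point considered. By (\ref{hatforms}), the constraint says that the symplectic matrix $R$ lies in the linear space
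\begin{equation}\label{Np}
\mathcal N_p=\big\{R:\ \tr\big(R\,(v+\iota p(v))\,C^{-1}\big)=0\ \text{ for all } v\in W\big\}.
\end{equation}
At $p=0$, $R=1$, the linearized constraint is $\tr(C^{-1}\lambda v)=0$ for all $v$. Since $C^{-1}\lambda$ is symmetric, this forces $\lambda=0$. There is thus a unique analytic branch through this point, which is the perturbative solution.

To find all the branches we complexify. The space $\mathcal N_p$ is the annihilator of the graph of $\iota p$. As $p$ varies, it runs over an affine chart of the Grassmannian of subspaces of codimension $N$ in $\mathbb C^{n^2}$. Let $\mathcal X\subset\mathbb P^{n^2-1}$ be the closure of $Sp(n,\mathbb C)/\{\pm1\}$. It is irreducible of dimension $N$. For generic $p$, the space $\mathbb P(\mathcal N_p)$ meets $\mathcal X$ in $\delta_n=\deg\mathcal X$ points. These avoid any given proper subvariety, so they lie in the group and correspond to finite $\lambda$.

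Projection from the zero matrix maps the projective closure of $Sp(n,\mathbb C)$ onto $\mathcal X$ with degree two, and its centre is not on that closure. Hence $2\delta_n=\deg Sp(n,\mathbb C)$. The latter degree was computed by Brandt et al.\ \cite[Sec.~3]{BBBKR}, and their formula gives
\begin{equation}\label{delta}
\delta_n=\frac12\det\left[\binom{2i+2j-2}{2i-1}\right]_{i,j=1}^{n/2},
\qquad \delta_2=1,\quad\delta_4=12,\quad\delta_6=872 .
\end{equation}
By Burnside's theorem, $\mathcal X$ is not contained in a hyperplane. Its degree therefore exceeds its codimension, so that $\delta_n\ge n(n-1)/2\ge6$ for $n\ge4$.

We now use the uniform position theorem. For an irreducible complex projective variety of degree $\delta$, the monodromy group of its intersections with linear spaces of complementary dimension is the full symmetric group $S_\delta$. This is proved for curves in \cite[Ch.~III, \S1]{ACGH}, and the general case follows by cutting down to a curve with Bertini's theorem. The monodromy group equals the Galois group \cite{Harris}. Thus \emph{the constraint has $\delta_n$ pairs of solutions $\pm R$, and the Galois group of these pairs over $\mathbb C(p)$ is $S_{\delta_n}$.}

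\section{The $G$-manifold and its metric}

Under $H$ we have $\Theta\to h^{-1}\Theta h^{-T}$, so the quadratic form $\tr(\Theta C^{-1}\Theta^TC^{-1})$ is invariant. By (\ref{symp}) and (\ref{Theta}), the matrix $R$ drops out of it:
\begin{equation}\label{metric}
ds^2=\tr\big(dZ\,\widehat Y^{-1}dZ^T\widehat Y^{-1}\big)
=\tr\big[(\widehat Y^{-1}d\widehat X)^2\big]-\epsilon\tr\big[(\widehat Y^{-1}d\widehat Y)^2\big].
\end{equation}
This is an invariant metric on the $n^2$-dimensional manifold $G/\widehat H$. For $n=2$ and $\epsilon=-1$ it is the metric of $AdS_4$.

A field configuration is an $N$-dimensional brane in this manifold. If $v_A$ is a basis of $W$, its volume density is
\begin{equation}\label{BI}
L_{BI}=\Big|\det_{AB}\Big[\tr(\widehat Y^{-1}v_A\widehat Y^{-1}v_B)
-\epsilon\tr(\widehat Y^{-1}\partial_A\widehat Y\,\widehat Y^{-1}\partial_B\widehat Y)\Big]\Big|^{1/2}.
\end{equation}
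For $n=4$ this is an exactly invariant Born--Infeld Lagrangian for the dilaton, the axion and the vector, and it requires no constraint. For $n=2$ the antisymmetric part of $\Theta$ is proportional to $\omega_D$, so $L_{BI}$ agrees with the wedge product of the $\widehat\omega_P$ up to a constant. As we show next, this agreement fails for $n\ge4$.

\section{The geometrical Lagrangian}

The Lagrangian $L_G$ is the wedge product of the $N$ components of $\widehat\omega_P$. It is invariant because $H$ is unimodular. Recall that the map $v\mapsto M^{-1}vM^{-T}$ has determinant $(\det M)^{-(n+1)}$ on $W$. On the constraint surface, the symmetric part of (\ref{MTM}) is $dX+\epsilon Y\Rho(dX)Y$. Taking the determinant, we obtain the following.

\begin{result}
For every even $n$ and for arbitrary fields $Y(X)$, the constraint $\omega_D=0$ is solved by (\ref{map}) with $\lambda=-Y\partial\phi$. The geometrical Lagrangian is
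\begin{equation}\label{LG}
L_G=e^{-(n+1)\phi}\,\frac{\det(\gamma+\epsilon\Rho)}{\det\gamma}\;d^NX,
\qquad \gamma(v,w)=\tr(Y^{-1}vY^{-1}w).
\end{equation}
\end{result}

Thus $L_G$ is of Eddington type and polynomial in the derivatives of the fields. In the semisimple variables, Eq.~(\ref{hatforms}) gives instead
\begin{equation}\label{LGhat}
L_G=\Big(\frac{\Pf C}{\Pf\widehat Y}\Big)^{n+1}\rho(p,R)\,d^N\widehat X,\qquad
\rho(p,R)={\det}_W\big[v\mapsto\sym\big(R(v+\iota p(v))\big)\big].
\end{equation}
The function $\rho^2$ depends only on $p$ and on the pair $\pm R$. It could conceivably be simpler than $R$ itself, by taking equal values on different branches. We now exclude this for $n\geq4$.

Consider the triples $(p,\pm R_1,\pm R_2)$, where $R_1\ne\pm R_2$ are symplectic matrices in $\mathcal N_p$. They form an open subset of a Grassmann bundle over the pairs of distinct points of $Sp(n,\mathbb C)/\{\pm1\}$. This set is therefore irreducible. Its dimension is $2N+N(n^2-N-2)=N(n^2-N)$, which is the dimension of the space of slopes.

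Choose a basis in which $C$ is a sum of $2\times2$ blocks, and take
\[
p=0,\qquad R_1=1,\qquad R_2=\operatorname{diag}(1_2,-1_{n-2}).
\]
Both matrices are symplectic. Both belong to $\mathcal N_0$, because $C^{-1}R_i$ is antisymmetric. Clearly $\rho(0,R_1)=1$. On the other hand $\rho(0,R_2)=0$, since $\sym(R_2v)$ vanishes for every $v$ that is off-diagonal with respect to the two blocks of $R_2$.

The regular function $\rho(p,R_1)^2-\rho(p,R_2)^2$ is thus not identically zero. Its zero set has smaller dimension than the space of slopes, so for generic $p$ the $\delta_n$ values of $\rho^2$ are distinct. By Section 6 they are permuted by the whole of $S_{\delta_n}$, which is not solvable because $\delta_n\ge6$. We have proved:

\begin{result}
For even $n\ge4$, the square of the density of $L_G$ in the semisimple variables is an algebraic function of $\partial\widehat Y/\partial\widehat X$ of degree $\delta_n$, with Galois group $S_{\delta_n}$. For $Sp(8)$ this group is $S_{12}$. Neither $L_G$ nor the solution of the inverse Higgs constraint can be expressed by radicals in these variables, on any branch.
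\end{result}

In particular, a square-root formula like that of \cite{CCD} cannot give $L_G$ for general fields. The parametric form (\ref{LG}) replaces it.

\section{The general invariant action}

We return to arbitrary $n$ and $H$, with the constraint (\ref{IH}) imposed. An action is invariant if its Lagrangian changes at most by a total derivative. Relative Lie algebra cohomology is known to produce such actions \cite{GHJT}. To prove that no others exist, we use the invariant variational bicomplex, following the method of Anderson and Pohjanpelto \cite{AP} (see also \cite{TV}).

Let $\fm$ be an $H$-invariant complement of $\fh$ in $\mathfrak{gl}(n)$. Near the identity write $M=\exp u$ with $u\in\fm$. Translations, $GL(n)$ transformations and boosts bring any jet of the fields into the linear space
\[
U=\{X=0,\ u=0,\ \partial\tr u=0\}.
\]
The residual group is $H$, and it acts linearly on $X$, on $u$ and on the derivatives $u_I$. The jet space is therefore, over our chart, the vector bundle $G\times_HU$ over $G/H$. Invariant forms correspond to $H$-equivariant tensors along $U$. In particular, the strictly invariant Lagrangians are
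\begin{equation}\label{strict}
f\,e^{-(n+1)\phi}\,d^NX,
\end{equation}
where $f$ is any $H$-invariant function on $U$. These are the terms of the usual coset construction.

Forms on jet space split into types $(r,s)$, with $r$ factors $dX^A$ and $s$ contact forms $\theta_I=du_I-u_{IA}dX^A$. Correspondingly, $d=d_H+d_V$ \cite{And}. Field equations are encoded in a source form $\cE=E_a\,\theta^a\wedge d^NX$. For an $(N+1)$-form $\Pi$, let $\cE(\Pi)$ be the unique source form that differs from the $(N,1)$ part of $\Pi$ by a locally $d_H$-exact form. It is invariant if $\Pi$ is. If $\Pi=d\Lambda$, then $\cE(\Pi)$ is the Euler--Lagrange form of the $(N,0)$ part of $\Lambda$.

We first show that $d_H$ can be inverted invariantly when $s\ge1$. Call the total number of derivative indices on the contact forms the \emph{order} of a monomial. The group preserves the filtration by order. On the terms of highest order, $d_H$ acts as the algebraic Koszul operator $\mathcal K=dX^A\wedge D_A$, where $D_A$ is the derivation $\theta_I\mapsto\theta_{IA}$. The $s$-th tensor power of the span of the $\theta_I$ is a free module over the polynomials in the $D_A$, and the exterior power is a direct summand of it. Hence the complex of $\mathcal K$ is exact for $r<N$. By induction on the order, a $d_H$-closed form with $s\geq1$ and $r<N$ is locally $d_H$-exact, and it vanishes if $r=0$.

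Now let $\alpha$ be invariant, of order $q$, with $s\geq1$ and $\alpha=d_H\eta$ locally. If $\eta$ has order at least $q$, its highest part is annihilated by $\mathcal K$ and can be removed by subtracting a $d_H$-exact form. So we may assume that $\eta$ has order less than $q$. The highest part of $\alpha$ then lies in the image of $\mathcal K$. At fixed order, $\mathcal K$ is a map between finite-dimensional representations of the semisimple group $H$, so it has an equivariant right inverse on its image. Applying this inverse along $U$ gives an invariant form $\eta'$ such that $\alpha-d_H\eta'$ has lower order. By induction,
\begin{equation}\label{exact}
\alpha=d_H(\text{an invariant form}).
\end{equation}

Let $\cE$ be an invariant source form that is locally variational. Then $d_V\cE$ is locally $d_H$-exact. By (\ref{exact}) there is an invariant $\Pi_2$ of type $(N-1,2)$ with $d_V\cE+d_H\Pi_2=0$. Next, $d_V\Pi_2$ is $d_H$-closed, so $d_V\Pi_2+d_H\Pi_3=0$ with $\Pi_3$ invariant, and so on. The sum $\Pi=\cE+\Pi_2+\dots+\Pi_{N+1}$ is closed and invariant, and $\cE(\Pi)=\cE$.

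Rescaling the fibre $U$ is an equivariant retraction of the jet space onto $G/H$. The homotopy formula gives $\Pi=\Pi_0+d\Lambda$, where $\Lambda$ is invariant and $\Pi_0$ is a closed invariant form on $G/H$. Thus $\cE$ is the sum of $\cE(\Pi_0)$ and the Euler--Lagrange form of a Lagrangian (\ref{strict}).

If $\Pi_0$ has an invariant primitive, then $\cE(\Pi_0)$ also comes from a Lagrangian (\ref{strict}). Conversely, suppose that $\cE(\Pi_0)=\cE(dL)$ with $L$ invariant. Then $\Pi_0-dL$ is closed, and its $(N,1)$ part is locally $d_H$-exact. Using (\ref{exact}), we remove its components one after the other by subtracting differentials of invariant forms. Restricting to the zero section, we find that $\Pi_0$ has an invariant primitive on $G/H$. Consequently
\begin{equation}\label{iso}
\frac{\{\text{invariant variational equations}\}}{\{\text{equations of the Lagrangians (\ref{strict})}\}}\;\simeq\;H^{N+1}(\fg,\fh).
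\end{equation}

It remains to compute this group. The invariant polynomials on $\fg$ are freely generated by $T_j(\xi)=\tr\xi^{2j}$, $j=1,\dots,n$. By Cartan's theorem \cite[Ch.~X]{GHV}, $H^*(\fg,\fh)$ is the cohomology of
\[
S(\fh^*)^{\fh}\otimes\Lambda(x_1,\dots,x_n),\qquad \deg x_j=4j-1,\qquad dx_j=T_j|_{\fh},
\]
where polynomial degrees are doubled. For $\fh=\mathfrak{sp}(n)$, the restrictions of $T_1,\dots,T_{n/2}$ freely generate $S(\fh^*)^\fh$. Each remaining $T_j$ can be corrected by a polynomial in these so that it vanishes on $\fh$. The cohomology is therefore an exterior algebra with generators of degrees $4j-1$, $n/2<j\le n$. For $n=4$ the degrees are $11$ and $15$, and the first is precisely $N+1$.

For the Lorentz algebra, the invariant polynomials form a free module over those of $\mathfrak{sp}(4)$, generated by $1$ and one quadratic element. The cohomology acquires a factor spanned by classes of degrees $0$ and $4$, so $H^{11}$ is again one-dimensional.

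The generator can be written explicitly. An element of $\mathfrak{sp}(4)$ has eigenvalues $\pm y_1,\pm y_2$, each occurring twice in the eight-dimensional representation. Hence $T_j=4(y_1^{2j}+y_2^{2j})$ on $\mathfrak{sp}(4)$, and
\[
\mathcal T=32\,T_3-12\,T_1T_2+T_1^3
\]
vanishes there. Split $\omega=\omega_\fh+\omega_\perp$, and let $\mathcal F_\tau$ be the curvature of $\omega_\fh+\tau\omega_\perp$. The class corresponding to $\mathcal T$ is represented by its transgression
\begin{equation}\label{WZ}
\Pi_{11}=\int_0^1 d\tau\;\mathcal T(\omega_\perp,\mathcal F_\tau,\mathcal F_\tau,\mathcal F_\tau,\mathcal F_\tau,\mathcal F_\tau).
\end{equation}
This form is closed because $\mathcal F_1=0$ and $\mathcal F_0$ takes values in $\fh$.

\begin{result}
For every $n$ and $H$, the invariant actions modulo the strictly invariant ones are classified by (\ref{iso}). For $Sp(8)$ with $H=Sp(4,\mathbb R)$ or $H=SL(2,\mathbb C)$, every invariant action is, up to boundary terms,
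\begin{equation}
\int f\,e^{-5\phi}\,d^{10}X+\nu\int\Lambda_{10},\qquad d\Lambda_{10}=\Pi_{11},
\end{equation}
with $f$ as in (\ref{strict}) and $\nu$ constant. The last term cannot be replaced by a strictly invariant Lagrangian.
\end{result}

\section{The Lagrangians with second-order field equations}

We now take $H=SL(n,\mathbb R)$, so that $\phi$ is the only field. We look for all invariant variational equations of order at most two.

The second-order jets in $U$ are parametrized by $\Rho$, which there equals the Hessian of $\phi$. An invariant source form of second order is therefore determined by an $SL(n)$-invariant function $E=F(\Rho)$ on $U$. If it is variational, its linearization is self-adjoint:
\[
\frac{\partial E}{\partial\phi_A}=\frac{d}{dX^B}\frac{\partial E}{\partial\phi_{AB}} .
\]
The terms with third derivatives must cancel among themselves. Put $\phi_{BCD}=\zeta_B\zeta_C\zeta_D$ in these terms and contract with $\zeta_A$. We find that the second derivative of $F$ along every direction $\zeta\otimes\zeta$ vanishes.

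Such a function is a linear combination of minors \cite{AD,BCO}, and we recall the argument. Evaluate the $j$-th derivative of $F$, at any point, on $\zeta_1\otimes\zeta_1,\dots,\zeta_j\otimes\zeta_j$. The outcome is symmetric, is quadratic in each $\zeta_i$, and vanishes for $\zeta_1=\zeta_2$. Differentiating the last property shows that it is unchanged by $\zeta_1\to\zeta_1+\tau\zeta_2$. It is thus $SL(j)$-invariant, and by classical invariant theory it is a quadratic form in $\zeta_1\wedge\dots\wedge\zeta_j$. Hence $F=\sum_{j=0}^N F_j$, where $F_j$ is a combination of $j\times j$ minors of $\Rho$. Each $F_j$ is separately invariant.

We next pass to differential forms, as in \cite{BGG,AMM}. An $N$-form $\Psi$ in $\omega_P$ and $\omega_K$, with constant coefficients, is called \emph{effective} if $d\omega_D\wedge\Psi=0$. Restriction to the planes $\omega_K=-\Rho(\omega_P)$ is an equivariant isomorphism from the effective forms onto the span of the minors \cite{KLR}. So the $F_j$ correspond to the invariant effective forms with $j$ factors $\omega_K$.

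Consider any $SL(n)$-invariant form with $j$ factors $\omega_K$ and $l$ factors $\omega_P$. When we differentiate it with (\ref{MC1}), the traceless part of $\omega_0$ drops out by invariance. The trace part gives
\begin{equation}\label{dPsi}
d\Psi=c\;\omega_D\wedge\Psi,\qquad c=\frac{2(j-l)}n .
\end{equation}
For $N$-forms we have
\begin{equation}\label{c}
c=\frac{4j}{n}-(n+1),
\end{equation}
and by (\ref{forms}) the pullback of $\Psi$ to a field configuration is $e^{c\phi}F_j(\Rho)\,d^NX$.

If $\Psi$ is effective, then $\omega_D\wedge\Psi$ is closed, hence locally equal to some $d\Lambda$. The form $\omega_D$ vanishes on the configuration, and it equals $\delta\phi$ on a variation at fixed $X$. It follows that $\delta\int\Lambda=\int\delta\phi\,\Psi$. Thus every invariant effective form gives a variational equation, and it only remains to count these forms. Notice that:
\begin{itemize}
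\item If $c\neq0$, differentiation of (\ref{dPsi}) shows that every invariant $\Psi$ is effective. One can take $\Lambda=\Psi/c$, which is strictly invariant.
\item If $c=0$ and $\Psi\ne0$, there is no invariant $\Lambda$. Indeed, $d$ preserves $j-l$. An invariant form with $j=l$ can be written as $\Lambda_1+\omega_D\wedge\Lambda_2$, where $\Lambda_1,\Lambda_2$ do not contain $\omega_D$ and are closed by (\ref{dPsi}). Its differential $d\omega_D\wedge\Lambda_2$ does not contain $\omega_D$. By (\ref{iso}), these equations come from Wess--Zumino terms.
\end{itemize}

The invariant $N$-forms with $j$ factors $\omega_K$ make up the space $\operatorname{Hom}_{SL(n)}(\Lambda^{N-j}W,\Lambda^jW)$. The exterior powers of $W$ are classical \cite{Kostant,Mac}. Call $S=\{s_1>\dots>s_n\}$ a \emph{signed set} if it contains exactly one of $\pm i$ for each $i=1,\dots,n$. Let $V_S$ be the irreducible $GL(n)$-module with highest weight $(s_1+1,\dots,s_n+n)$. Then
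\begin{equation}\label{kostant}
\Lambda^jW=\bigoplus_{S:\ \sum s_i=2j-N}V_S .
\end{equation}
The number $b_j$ of summands is the coefficient of $q^j$ in $\prod_{i=1}^n(1+q^i)$. Two modules $V_S$ and $V_{S'}$ are equivalent under $SL(n)$ exactly when $S$ is a translate of $S'$. For $V_S\subset\Lambda^jW$ and $V_{S'}\subset\Lambda^{N-j}W$, comparison of the sums shows that the translation is by the number $c$ of (\ref{c}). In particular, $c$ must be an integer.

Suppose first that $c=0$, so that $j=N/2$. There are $b_{N/2}$ invariant forms. By the Lefschetz decomposition, multiplication by $d\omega_D$ maps the forms with $j=l=N/2$ onto those with $j=l=N/2+1$. By complete reducibility it is also onto for the invariant ones. The number of invariant effective forms is therefore
\begin{equation}
w_n=b_{N/2}-b_{N/2+1}.
\end{equation}
We set $w_n=0$ when $N$ is odd.

Suppose now that $c\ne0$. We must find the signed sets $S$ such that $S-c$ is also signed. Replacing $S$ by $-S$ if necessary, we may assume $c>0$. Put $\chi(q)=\sum_{s\in S}q^s$ and
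\[
\Phi(q)=\sum_{i=1}^n(q^i+q^{-i})=q^{-n}(1+q+\dots+q^{n-1})(1+q^{n+1}).
\]
The two conditions are $\chi(q)+\chi(1/q)=\Phi(q)$ and $q^{-c}\chi(q)+q^c\chi(1/q)=\Phi(q)$. Their unique solution is
\begin{equation}\label{chi}
\chi(q)=\frac{q^c\,\Phi(q)}{1+q^c}.
\end{equation}
So there is at most one set for each $c$. If it exists, $\Phi$ must vanish at $q=e^{i\pi/c}$. This means that $c$ belongs to
\begin{equation}
\mathcal D_n=\{c\ge1:\ 2c\text{ divides }n,\ \text{ or }\ (n+1)/c\text{ is an odd integer}\}.
\end{equation}

Conversely, let $c\in\mathcal D_n$. We check that (\ref{chi}) has all its coefficients equal to $0$ or $1$. If $2c$ divides $n$, then
\[
\frac{1+q+\dots+q^{n-1}}{1+q^c}=(1+q+\dots+q^{c-1})(1+q^{2c}+\dots+q^{n-2c}).
\]
This polynomial has such coefficients and degree less than $n+1$, so multiplication by $1+q^{n+1}$ preserves the property. If $(n+1)/c$ is odd, then
\[
\frac{1+q^{n+1}}{1+q^c}=1-q^c+q^{2c}-\dots+q^{n+1-c}.
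\]
The degree is at most $n$. After multiplication by $1+\dots+q^{n-1}$, each coefficient is therefore the sum of an initial or a final segment of $1,-1,\dots,1$, which is $0$ or $1$.

In both cases (\ref{chi}) is the generating function of a set $S$, and the two conditions say that $S$ and $S-c$ are signed. Moreover $q^{-c}\chi(q)=\chi(1/q)$, so $S-c=-S$ and $\sum s_i=nc/2$. Hence $V_S$ is self-dual under $SL(n)$, and it occurs in $\Lambda^jW$ for the value of $j$ required by (\ref{c}). Let $\beta\in V_S\otimes V_S\subset\Lambda^jW\otimes\Lambda^jW$ be its invariant tensor, unique up to a factor. The corresponding polynomial is
\begin{equation}\label{F}
F_j(\Rho)=\beta^{A_1\dots A_j|B_1\dots B_j}\,\Rho_{A_1B_1}\cdots\Rho_{A_jB_j}.
\end{equation}
It is not zero, because the associated form is nonzero and effective. This completes the classification.

\begin{result}
For every $n\geq2$, the $Sp(2n)$-invariant Euler--Lagrange expressions of order at most two for the dilaton form a vector space of dimension
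\[
2\,|\mathcal D_n|+w_n .
\]
A basis is obtained from the following Lagrangians.
\begin{itemize}
\item For each $c\in\pm\mathcal D_n$ there is one strictly invariant Lagrangian
\[
L_j=e^{c\phi}F_j(\Rho),\qquad j=\frac{n(n+1+c)}4,
\]
with $F_j$ given by (\ref{F}). Its Euler--Lagrange expression is $c\,L_j$.
\item There are $w_n$ Wess--Zumino terms. Their Euler--Lagrange expressions are the invariant combinations $F(\Rho)$ of minors of size $N/2$. By the homotopy formula, a Lagrangian is $\phi\int_0^1F(\Rho[\tau\phi])\,d\tau$.
\end{itemize}
\end{result}

For $n=2$ we have $\mathcal D_2=\{1,3\}$ and $w_2=0$. This reproduces the four conformal galileons in three dimensions.

For $Sp(8)$ we have $\mathcal D_4=\{1,2,5\}$ and $b_5=b_6=2$, so $w_4=0$. The most general dilaton Lagrangian with a second-order equation is, up to a total derivative,
\begin{equation}\label{six}
L=a_0e^{-5\phi}+a_3e^{-2\phi}F_3+a_4e^{-\phi}F_4+a_6e^{\phi}F_6+a_7e^{2\phi}F_7+a_{10}e^{5\phi}\det\Rho ,
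\end{equation}
with constant $a_j$. The modules that define $F_3,F_4,F_6,F_7$ have highest weights $(3,3,0,0)$, $(4,3,1,0)$, $(5,4,2,1)$ and $(5,5,2,2)$, respectively. No term linear or quadratic in the curvature occurs.

For $Sp(16)$ we have $\mathcal D_8=\{1,2,3,4,9\}$, $b_{18}=14$ and $b_{19}=13$. There are ten strictly invariant terms and one Wess--Zumino term.

\section{Conclusions and Perspectives}

The geometrical Lagrangian of \cite{CCD} has been obtained for general fields and for every even $n$. It is the determinant (\ref{LG}). Unlike the conformal case, the passage from the semisimple variables to the standard ones is not solvable by radicals, and the wedge product of the translational forms differs from the brane volume (\ref{BI}).

We have also determined how much freedom the symmetry leaves in the action. For the fields of \cite{CCD}, the coset construction misses exactly one term, given by (\ref{WZ}). For the dilaton alone, the requirement of second-order equations leaves a finite list for every $n$, with six members for $Sp(8)$.

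These results concern field theories on tensorial space. We have not used the conformal-affine interpretation proposed in \cite{CCD}, and we do not claim to derive four-dimensional Einstein gravity. It remains to study the reduction of (\ref{LG}) and (\ref{six}) to four dimensions, and to decide which of the multi-field actions of Result 3 have second-order equations.

\end{document}
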